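# The exact failure probability of integral adjacency–degree generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $D$ be the adjacency and degree matrices of $G\sim G(n,1/2)$. Lu proved that $\mathbb Z\langle A,D\rangle\mathbf 1=\mathbb Z^n$ except with probability at most $n^{-3/20+o(1)}$. We show that the failure probability is $(8+o(1))(3/4)^n$. We also prove that $A$ and $D$ generate the whole ring $M_n(\mathbb Z)$, with failure probability $(10+o(1))(3/4)^n$. Both results extend, with exact asymptotics, to all edge densities in $[n^{-c},1-n^{-c}]$. As an application, homomorphism counts from caterpillars of diameter at most five identify almost every graph, and five is optimal.

## 1. Introduction

Let $G$ be a simple graph on $V=[n]$, with adjacency matrix $A$ and degree matrix $D=\operatorname{diag}(A\mathbf 1)$. Put
$$\mathcal R_G=\mathbb Z\langle A,D\rangle\subseteq M_n(\mathbb Z),\qquad \Lambda_G=\mathcal R_G\mathbf 1\subseteq\mathbb Z^n,$$
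where the ring is unital. If $\mathcal R_G=M_n(\mathbb Z)$, then $\Lambda_G=\mathbb Z^n$.

**Previous results.** O'Rourke and Touri [6] proved that the vectors $A^j\mathbf 1$ span $\mathbb Q^n$ for almost every graph. Over the integers, the best result I know of is the main theorem of Lu [1]: for $G\sim G(n,1/2)$,
$$\Pr[\Lambda_G\ne\mathbb Z^n]\le n^{-3/20+o(1)}.$$
That paper does not prove generation of the matrix ring, even modulo two. It also shows that the least caterpillar diameter needed to identify almost every graph lies between five and seven. It asks for the principal causes of failure, for other densities, and whether the least diameter is five.

**New results.**

**Theorem 1.** Let $G\sim G(n,1/2)$ and fix $b>5/8$. Then
$$\Pr[\Lambda_G\neq\mathbb Z^n]=8\,(3/4)^n+O(b^n),\qquad 
\Pr[\mathcal R_G\ne M_n(\mathbb Z)]=10\,(3/4)^n+O(b^n).$$
Moreover, $\Lambda_G$ has index at most $2$ in $\mathbb Z^n$ with probability $1-O(b^n)$.

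**Theorem 2.** There are absolute constants $c>0$ and $n_0$ such that, for $n\ge n_0$, $n^{-c}\le\rho\le1-n^{-c}$ and $G\sim G(n,\rho)$,
$$\Pr[\Lambda_G\ne\mathbb Z^n]=(1\pm e^{-\sqrt n})\Big[8\big(\tfrac34\big)^n+\tbinom n2\big(\rho^2+(1-\rho)^2\big)^{n-2}\Big],$$
$$\Pr[\mathcal R_G\ne M_n(\mathbb Z)]=(1\pm e^{-\sqrt n})\Big[10\big(\tfrac34\big)^n+\tbinom n2\big(\rho^2+(1-\rho)^2\big)^{n-2}+n(1-\rho)^{n-1}\Big].$$

Call a nonempty $S\subseteq V$ a *parity set* if $\mathbf 1_S$ is a common eigenvector of $A$ and $D$ modulo $2$. Parity sets of size one are isolated vertices. Those of size two are *twins*, meaning pairs with the same neighbours outside the pair. Call a parity set *large* if $|S|>n^{2/3}$.

The terms in Theorem 2 count large parity sets, twins and isolated vertices, in that order. For fixed $\rho$, the main cause of $\Lambda_G\ne\mathbb Z^n$ is therefore a large parity set when $\rho(1-\rho)>1/8$, and a pair of twins otherwise.

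**Theorem 3.** With probability $1-O(1/n)$, the graph $G\sim G(n,1/2)$ is determined among all finite simple graphs by its homomorphism counts from the caterpillars of diameter at most five with at most $8\sqrt{n\log n}+4$ vertices. There are $O(n^2\log^2n)$ such caterpillars.

The probability that $G(n,1/2)$ is determined by its counts from all caterpillars of diameter at most four tends to zero [1, Appendix C]. So the least diameter is exactly five. The threshold density for $\Lambda_G=\mathbb Z^n$ is not determined here.

**Method and credit.** As in [1], we study common invariant subspaces and split them along degree classes. The proof in [1] starts from vertices of unique degree, which is the source of the exponent $3/20$. We avoid that step.

All large primes are treated at once by counting Boolean values of quadratic polynomials over all fields. This adapts Nelson's extension [3] of the zero-pattern bound of Rónyai, Babai and Ganapathy [7]. For small primes and large dimension, we use the fact that the diagonal blocks of $A$ have few invariant subspaces. For small primes and small dimension, we use a first-moment bound that factors over vertices, in the spirit of Wood's codes and depth [8].

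## 2. Preliminaries

In Sections 2–5 we take $G\sim G(n,\rho)$ with $n$ large, and assume
$$\kappa:=\min(\rho,1-\rho)=n^{-o(1)}.$$
Section 5 passes from this assumption to the range of Theorem 2. Set
$$\theta=1-2\kappa,\qquad \beta_k=\frac{1+\theta^k}2,\qquad\gamma=\max(5/8,\beta_3),$$
$$\varepsilon=\frac{100\kappa}{\log n},\qquad P=n^{1/10},\qquad T=\Big\lceil\frac{\log n}\kappa\Big\rceil,\qquad L=\lceil\sqrt n\,\rceil .$$
Then $\beta_2=\rho^2+(1-\rho)^2$, $T=n^{o(1)}$, $\varepsilon=n^{-o(1)}$, and
$$\varepsilon\log(1/\varepsilon)=o(\kappa).\tag{1}$$
We also have
$$\beta_3\ge\tfrac34(1-\kappa),\qquad \beta_3\ge(1-\kappa)^3\ge e^{-6\kappa},\qquad\gamma\le(1-\kappa/6)\max(3/4,\beta_2).\tag{2}$$
The first inequality follows from $\beta_3=(1-\kappa)(1-\theta+\theta^2)$, and the second from convexity. For the third, if $\theta^2\le1/2$ then $\gamma<0.68<\frac{11}{12}\cdot\frac34$. Otherwise $\gamma=\beta_3=\beta_2-\kappa\theta^2\le\beta_2-\kappa/2$.

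A quantity is *negligible* if its absolute value is at most $\gamma^ne^{o(\kappa n)}$. An event is negligible if its probability is. In particular, $(5/8)^n$ and $e^{-6\kappa n}$ are negligible. For $\rho=1/2$, a negligible quantity is $O(b^n)$ for every fixed $b>5/8$.

**Lemma 4.** Let $\xi=(\xi_i)$ have independent Bernoulli$(\rho)$ entries.

(a) (Odlyzko [5].) Over any field, $\xi$ satisfies a given system of affine equations of rank $r$ with probability at most $(1-\kappa)^r$.

(b) Let $\mathbb K$ be a field and $u\ge3$. If a subspace of $\mathbb K^u$ contains no coordinate vector, it contains $\xi$ with probability at most $\beta_3$.

(c) For $q\ge2$, each residue modulo $q$ is taken by $\mathrm{Bin}(m,\rho)$ with probability at most $1/q+(\kappa m)^{-1/2}$.

(d) Let $H$ be a finite abelian group with $qH=0$. Suppose the family $(h_i)$ splits into $L$ disjoint families, each generating $H$. Then $\sum\xi_ih_i$ takes each value with probability at most $|H|^{-1}+e^{-4\kappa L/q^2}$.

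*Proof.* (a) Condition on all but $r$ pivot variables.

(b) Condition on all but three coordinates. The solutions form an independent set of the cube graph on $\{0,1\}^3$. Such a set lies in one parity class or is an antipodal pair. The parity classes have probabilities $(1\pm\theta^3)/2$. An antipodal pair has probability $\kappa(1-\kappa)$ or $(1-\kappa)^3+\kappa^3$. Both are at most $\beta_3=(1-\kappa)^3+3\kappa^2(1-\kappa)$.

(c), (d) For $|x|\le1/2$,
$$|\mathbb E e^{2\pi ix\xi_1}|=\big(1-4\rho(1-\rho)\sin^2\pi x\big)^{1/2}\le e^{-4\kappa x^2}.$$
Fourier inversion bounds the probability in (c) by $1/q+\int_{\mathbb R}e^{-4\kappa mx^2}dx$. In (d), every nontrivial character is nontrivial on some member of each generating family, so its Fourier coefficient has modulus at most $e^{-4\kappa L/q^2}$. ∎

We use the following inequality twice. If $n_1+n_2=n$ with $n_i\geq1$, and $0\le t_i\le n_i$ with $t=t_1+t_2\le n/2$, then
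$$\max\{t_1(n_2-t_2),\ t_2(n_1-t_1)\}\ge\frac{n_1n_2t}{2n}.\tag{3}$$
Indeed, we may assume $t_1/n_1\ge t/n\ge t_2/n_2$, and then $n_2-t_2\ge n_2/2$.

The next lemma uses the exposure argument of [1].

**Lemma 5.** Outside a negligible event, for every prime $p$, at most $0.99n$ vertices have degree in any one residue class modulo $p$. For $p>P$, at most $\varepsilon n$ vertices do.

*Proof.* A modulus exceeding $n$ gives the same classes as the modulus $n$, so it suffices to treat integer moduli $2\le q\le n$. Fix a set of $k\le0.995n$ vertices and condition on the edges inside it. Their degrees are then independent. By Lemma 4(c), the probability that some $k$ vertices have congruent degrees is at most
$$q\binom nk\big(1/q+n^{-1/3}\big)^k.$$
For $k=\lceil0.99n\rceil$ this is at most $(100e)^{n/100}2^{-0.99n+o(n)}\le2^{-0.9n}$. For $k=\lceil\varepsilon n\rceil$ and $q>P$ it is at most $n(2e/(\varepsilon P))^k\le e^{-(10-o(1))\kappa n}$. Sum over $q$. ∎

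Call a subspace $W\subseteq\mathbb F^n$ *invariant* if $AW\subseteq W$ and $DW\subseteq W$. By symmetry of $A$ and $D$, the space $W^\perp$ is then invariant too. Also, $W$ is the direct sum of its intersections with the eigenspaces of $D$ over $\mathbb F$.

The *support* of $W$ is the set $U$ of coordinates on which it does not vanish identically. If $AW\subseteq W$, the rows of $A[V\setminus U,U]$ are orthogonal to $W$. Hence
$$\text{the row span of }A[V\setminus U,U]\text{ over }\mathbb F\text{ contains no coordinate vector.}\tag{4}$$
In particular, if $|U|$ is $1$ or $2$, then $U$ is an isolated vertex or a pair of twins.

## 3. Estimates valid over all fields at once

**Lemma 6.** Outside a negligible event, no $A$-invariant subspace over any field has support of size between $3$ and $100\varepsilon n$.

*Proof.* We reduce to the primes dividing one minor, a device also used in [1, 4]. Suppose $U$ is such a support, of size $u$. Let $\mathbb K$ be the prime field and $B=A[V\setminus U,U]$. Choose a set $I$ of $2u$ rows containing a basis of the row space of $B$ over $\mathbb K$ and one over $\mathbb Q$. Let $\delta$ be a nonzero minor of $B_I$ of maximal size, chosen by a fixed rule, with $\delta=1$ if $B_I=0$.

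If an integer vector $z$ lies in the rational row span, then $\delta z$ is an integer combination of rows, by Cramer's rule. So if $\delta\neq0$ in $\mathbb K$, then (4) holds over $\mathbb Q$, and we may replace $\mathbb K$ by $\mathbb Q$.

Since $|\delta|\le n!$, the data $U,I,B_I$ leave at most $n^2$ fields to consider. Over one of them, the row span of $B_I$ contains no coordinate vector and contains the other $n-3u$ rows of $B$. These rows are independent of each other and of $B_I$. By Lemma 4(b) and (1), the total probability is at most
$$\sum_{3\le u\le100\varepsilon n}\binom nu\binom n{2u}n^2\beta_3^{\,n-3u}\le\beta_3^{\,n}e^{o(\kappa n)}.\qquad∎$$

The next lemma is a Boolean version of Nelson's argument [3]. Write $\|f\|$ for the sum of the absolute values of the coefficients of $f$.

**Lemma 7.** Let $N\geq1$, and let $f_1,\dots,f_N\in\mathbb Z[x_1,\dots,x_m]$ have degree at most $2$ and satisfy $\|f_i\|\le h$. Let $Y$ be the set of $y\in\{0,1\}^N$ for which the system $f_i(x)=y_i$ $(1\le i\le N)$ has a solution over some field. Then
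$$|Y|\le\binom{2N+m}mN\log_2(6h+3).$$

*Proof.* Put $g_y=\prod_{y_i=1}f_i\prod_{y_i=0}(1-f_i)$. At a solution belonging to $y'$, this polynomial equals $1$ if $y=y'$ and $0$ otherwise. Therefore the $2^{|Y|}$ integer polynomials $\sum_{y\in Z}g_y$, for $Z\subseteq Y$, are distinct.

Each has degree at most $2N$ and norm at most $\prod_i(\|f_i\|+\|1-f_i\|)\le(2h+1)^N$. Each of its $\binom{2N+m}m$ coefficients thus has at most $(6h+3)^N$ possible values. Take logarithms. ∎

**Proposition 8.** Outside a negligible event, the following holds for every field $\mathbb F$ and every diagonal matrix $\Delta$ over $\mathbb F$ whose eigenvalues have multiplicity at most $\varepsilon n$: the matrices $A$ and $\Delta$ have no common invariant subspace of dimension $t$ with $100\le t\le n/2$.

*Proof.* Let $W$ be such a subspace. Then $W=W_1\oplus\dots\oplus W_r$ with $r\le t$ and $0\ne W_i\subseteq\mathbb F^{V_i}$, where the sets $V_i$ are disjoint and have size at most $\varepsilon n$. Let $V_0$ contain the remaining vertices, and put $W_0=0$.

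Split each $V_i=J_i\sqcup K_i$ so that $W_i$ projects isomorphically onto $\mathbb F^{J_i}$. Then $W_i=\{(z,X_iz):z\in\mathbb F^{J_i}\}$ for a $K_i\times J_i$ matrix $X_i$. The matrices $X_i$ have at most $\varepsilon nt$ entries in total. By (1), the number of choices of all the sets $J_i,K_i$ is at most
$$t\,(e/\varepsilon)^{\varepsilon nt}n^t=e^{o(\kappa nt)},$$
uniformly in $t$. Fix these sets.

For $i\ne j$, the inclusion $A[V_i,V_j]W_j\subseteq W_i$ reads
$$A[K_i,J_j]=X_iA[J_i,J_j]+X_iA[J_i,K_j]X_j-A[K_i,K_j]X_j.\tag{5}$$
Regard $E^<=\bigcup_{i<j}K_i\times J_j$ and $E^>=\bigcup_{i>j}K_i\times J_j$ as sets of potential edges. They are disjoint, and their total size is
$$\sum_{j\ge1}|J_j|\,(n-t-|K_j|)\ge t(n-t-\varepsilon n)\ge 2nt/5 .$$
Let $E$ be the larger one, so that $nt/5\le|E|\le nt$. For a block $K_i\times J_j$ of $E$, the right side of (5) involves no entry of $A$ indexed by $E$, because $K_j\times J_i$ belongs to the other set.

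Condition on all potential edges outside $E$. Then (5) expresses the $0/1$ vector $A|_E$ as the value of $|E|$ fixed integer polynomials in the entries of the $X_i$. These polynomials have degree at most $2$ and norm at most $3n^2$. By Lemma 7, the number of possible vectors $A|_E$, over all fields together, is at most
$$n^3(3e/\varepsilon)^{\varepsilon nt}=e^{o(\kappa nt)}.$$
Each has probability at most $e^{-\kappa nt/5}$. Summing over the sets and over $t\ge100$ gives at most $e^{-(20-o(1))\kappa n}$, which is negligible. ∎

## 4. Primes up to $P$

### Large dimension

**Proposition 9.** With probability $1-O(e^{-n})$, the following hold over $\mathbb F_p$ for every prime $p\le P$ and every partition $V=V_1\sqcup V_2$ with $n_i=|V_i|\ge n/100$.

(a) No $A$-invariant subspace $W_1\oplus W_2$, with $W_i\subseteq\mathbb F_p^{V_i}$, has dimension between $T$ and $n/2$.

(b) No block-diagonal matrix $Z=Z_1\oplus Z_2$ commuting with $A$ generates a field $\mathbb F_p[Z]$ larger than $\mathbb F_p$.

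*Proof.* Put $g=\lceil n^{3/4}\rceil$. We first show that, with probability at least $1-e^{-n}$, every eigenspace of every principal submatrix $A[S,S]$ over $\overline{\mathbb F}_p$, for every $p\le P$, has dimension at most $g$.

Suppose $M=A[S,S]-\lambda\,\mathrm{Id}$ has nullity greater than $g$. Let $I$ index a basis of its rows, and put $J=S\setminus I$, so that $|J|>g$. By symmetry $M[I,I]$ is invertible, and
$$M[J,J]=M[J,I]\,M[I,I]^{-1}M[I,J].$$
Thus the edges inside $J$ are determined by $\lambda$ and the other edges. There are at most $3^n$ pairs $(I,J)$. There are at most $2p^n$ values of $\lambda$, since it has degree at most $n$ over $\mathbb F_p$. The probability is at most $2P^{n+1}3^ne^{-\kappa\binom g2}\le e^{-n}$.

Now fix $p$ and the partition, and condition on diagonal blocks $A_i=A[V_i,V_i]$ satisfying this bound. The block $B=A[V_2,V_1]$ still has independent Bernoulli entries.

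For any $s\times s$ matrix $C$, the solutions $F$ of $A_iF=FC$ form a space of dimension at most $gs$. To see this, triangularize $C$ over $\overline{\mathbb F}_p$ and solve for the columns of $F$ one at a time.

(a) An $s$-dimensional $A_i$-invariant subspace is the column span of such an $F$, with $C$ in rational canonical form. There are at most $(2p)^s$ canonical forms, hence at most $p^{(g+2)s}$ such subspaces. So the diagonal blocks leave at most $(t+1)p^{(g+2)t}=e^{o(\kappa nt)}$ candidates $W_1\oplus W_2$ of dimension $t$.

Write $t_i=\dim W_i$. The conditions $BW_1\subseteq W_2$ and $B^{\mathsf T}W_2\subseteq W_1$ are linear systems of ranks $t_1(n_2-t_2)$ and $t_2(n_1-t_1)$. By (3) and Lemma 4(a), both hold with probability at most $e^{-\kappa nt/300}$. The sum over candidates and over $t\ge T$ is $e^{-\Omega(n\log n)}$.

(b) Each $Z_i$ commutes with $A_i$, so there are at most $p^{gn}=e^{o(\kappa n^2)}$ candidates $Z$. If $\mathbb F_p[Z]$ is a field of degree $k\ge2$, then $B$ must be linear over that field. This confines $B$ to an $\mathbb F_p$-space of dimension $n_1n_2/k\le n_1n_2/2$. By Lemma 4(a), the total probability is $e^{-\Omega(\kappa n^2)}$.

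Finally, sum both bounds over the at most $2^nP$ choices of prime and partition. ∎

### Small dimension

Let $N_*$ count the pairs $(p,W)$ such that $p\le P$ is prime, $W\subseteq\mathbb F_p^n$ is invariant of dimension $1\le t<T$, its support has more than $n^{2/3}$ elements, and $(p,t)\ne(2,1)$.

**Proposition 10.** $\mathbb EN_*$ is negligible.

*Proof.* **Encoding.** Let the columns of $F$ be a basis of such a $W$. Write $f_v\in\mathbb F_p^t$ for the rows of $F$, and put $\hat f_v=(f_v,1)$. Invariance gives $t\times t$ matrices $C,C'$ with
$$\sum_uA_{vu}f_u=f_vC,\qquad \deg(v)f_v=f_vC'\qquad(v\in V).\tag{6}$$

Repeatedly remove a set of vertices whose vectors $\hat f_v$ form a basis for the span of the vectors of all vertices still present. The first $(t+1)L$ rounds remove at most $T^2L=n^{1/2+o(1)}$ vertices. The successive spans are nested nonzero subspaces of $\mathbb F_p^{t+1}$, so $L$ consecutive ones equal the same space $H$. Stop after these $L$ rounds.

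Let $R$ be the set of all removed vertices, and $R'$ the set removed in the last $L$ rounds. Then:

- the vectors $\hat f_u$, $u\in R'$, split into $L$ bases of $H$;
- the vectors $f_u$, $u\in R$, span $\mathbb F_p^t$;
- for $v\notin R$, the row $f_v$ lies in the affine space $\mathcal A=\{f:(f,1)\in H\}$.

Write $|\mathcal A|=p^a$, so that $|H|=p^{a+1}$. The support of $W$ is larger than $R$, so $\mathcal A\ne\{0\}$.

The data $p,t,C,C',R,R',(f_u)_{u\in R}$ can be chosen in at most $\exp(n^{1/2+o(1)})=e^{o(\kappa n)}$ ways. Fix data with the properties above. It suffices to show that the probability of (6), summed over all $(f_v)_{v\notin R}\in\mathcal A^{V\setminus R}$, is at most $e\,\gamma^{n-|R|}$.

**Factorization over vertices.** For $v\notin R$, the vectors $Y_v=\sum_{u\in R}A_{vu}\hat f_u$ are independent. Put $\sigma=1-\kappa$ if $f_u\notin\mathcal A$ for some $u\in R$, and $\sigma=1$ otherwise. We claim that
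$$\Pr[Y_v=y]\le(1+1/n)\,\sigma\,p^{-a-1}\qquad\text{for every }y.\tag{7}$$
The part of the sum over $R\setminus R'$ must lie in $y+H$. By Lemma 4(a), this has probability at most $\sigma$. Given that part, Lemma 4(d) bounds the probability that the part over $R'$ takes the required value by $|H|^{-1}+e^{-4\kappa L/p^2}$. Since $\kappa L/p^2\ge n^{0.3-o(1)}$ and $\log|H|\le n^{o(1)}$, this proves (7).

Fix the remaining rows $f_v$, and condition on all potential edges except those between $R$ and $V\setminus R$. Let $v\notin R$. If $f_v\ne0$, the equations (6) at $v$ allow at most one value of $Y_v$. If $f_v=0$, they allow at most $p$ values. The required sum is therefore at most $((1+1/n)w)^{n-|R|}$, where
$$w=\sigma\cdot\begin{cases}1/p,&0\notin\mathcal A,\\[2pt] 1/p+(p-1)/p^{a+1},&0\in\mathcal A.\end{cases}$$

It remains to check that $w\le\gamma$. If $0\notin\mathcal A$, then $w\le1/2$. If $0\in\mathcal A$, then $a\ge1$, and there are three cases.

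- If $p\ge3$, then $w\le5/9$.
- If $p=2$ and $a\ge2$, then $w\le5/8$.
- If $p=2$ and $a=1$, then $t\ge2$, so some $f_u$ with $u\in R$ lies outside the line $\mathcal A$. Hence $w=\frac34(1-\kappa)\le\beta_3$ by (2). ∎

## 5. Proofs of Theorems 1 and 2

### Reduction to parity sets

**Proposition 11.** Outside a negligible event, the following hold.

(a) Let $p$ be any prime, and let $W\subseteq\mathbb F_p^n$ be invariant with $1\le\dim W\le n/2$. Then either $W$ has support of size at most $2$, or $p=2$ and $W=\langle\mathbf 1_S\rangle$ for a large parity set $S$.

(b) If $\mathcal R_G\ne M_n(\mathbb Z)$, then $G$ has an isolated vertex, a pair of twins, or a large parity set.

*Proof.* Assume the conclusions of Lemmas 5 and 6 and Propositions 8 and 9. By Proposition 10, we may also assume $N_*=0$.

Suppose $p>P$. Lemma 5 and Proposition 8 give $\dim W<100$. So $W$ is supported on fewer than $100$ degree-residue classes, which contain at most $100\varepsilon n$ vertices. By Lemma 6, its support has size at most $2$. This argument also applies over $\overline{\mathbb F}_p$.

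Suppose $p\le P$. By Lemma 5, the degree-residue classes can be grouped into two sets $V_1,V_2$ of size at least $n/100$. Proposition 9(a) gives $\dim W<T$. If the support has size at least $3$, then it has size more than $100\varepsilon n>n^{2/3}$ by Lemma 6. Since $N_*=0$, we get $p=2$ and $\dim W=1$. This proves (a).

For (b), the abelian group $M_n(\mathbb Z)/\mathcal R_G$ is nonzero and finitely generated. Hence $\mathbb F_p\langle A,D\rangle\ne M_n(\mathbb F_p)$ for some prime $p$.

If $p>P$, Burnside's theorem gives a nonzero proper invariant subspace over $\overline{\mathbb F}_p$. If $p\le P$, there is one over $\mathbb F_p$. Otherwise the commutant of $A,D$ would be a finite field, by the theorems of Schur and Wedderburn. Its elements commute with $D$, so they are block-diagonal for $V_1,V_2$. By Proposition 9(b) the commutant would be $\mathbb F_p$, and the density theorem would give $\mathbb F_p\langle A,D\rangle=M_n(\mathbb F_p)$.

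In either case, the subspace or its orthogonal complement has dimension at most $n/2$. The classification above and (4) prove (b). ∎

### Counting parity sets

Let $X_1$ and $X_2$ count isolated vertices and pairs of twins. Then
$$\mathbb EX_1=n(1-\rho)^{n-1},\qquad\mathbb EX_2=\binom n2\beta_2^{\,n-2}.$$
Let $X_{\rm ev}$ and $X_{\rm od}$ count large parity sets of even and odd size.

**Lemma 12.** The expected number of parity sets of size at least $n-n^{2/3}$ is $O(0.51^n)$. Moreover,
$$\mathbb EX_{\rm ev}=8(3/4)^n(1+\delta)+O(0.51^n),\qquad\mathbb EX_{\rm od}=2(3/4)^n(1+\delta')+O(0.51^n),$$
where $|\delta|,|\delta'|\le\exp(-n^{2/3-o(1)})$, and $\delta=\delta'=0$ when $\rho=1/2$.

*Proof.* Keep each edge of an $m$-vertex graph $\Gamma$ independently with probability $\rho$. By Fourier inversion, the degrees have prescribed parities $(b_v)$ with probability
$$2^{-m}\sum_{Y\subseteq V(\Gamma)}(-1)^{\sum_{v\in Y}b_v}(1-2\rho)^{e_\Gamma(Y,Y^c)},$$
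where $e_\Gamma(Y,Y^c)$ is the size of the cut. This is zero if $\sum b_v$ is odd. Suppose $\sum b_v$ is even and $e_\Gamma(Y,Y^c)\ge h|Y|$ whenever $|Y|\le m/2$. Then the probability is $2^{1-m}$, with relative error at most $(1+\theta^h)^m-1$.

We may take $h=n^{2/3}/4$ for $\Gamma=K_s$ when $s>n^{2/3}$. By (3), the same $h$ works for $\Gamma=K_{s,n-s}$ when $n^{2/3}<s<n-n^{2/3}$. The relative error is then at most $\exp(-n^{2/3-o(1)})$, and it vanishes when $\rho=1/2$.

A set $S$ of size $s$ is a parity set exactly when there are $\lambda,\nu\in\mathbb F_2$ such that, modulo $2$:

1. every vertex of $S$ has $\lambda$ neighbours in $S$;
2. every vertex of $S$ has $\nu$ neighbours outside $S$, and every vertex outside $S$ has $0$ neighbours in $S$.

If $s\ge n-n^{2/3}$, condition 1 alone has probability $O(2^{-s})$. There are $e^{o(n)}$ such sets, which proves the first assertion.

Let $n^{2/3}<s<n-n^{2/3}$. The two conditions concern disjoint sets of edges. They can hold only if $s\lambda=s\nu=0$ in $\mathbb F_2$. This leaves four pairs $(\lambda,\nu)$ for even $s$ and one pair for odd $s$. The corresponding events are disjoint, and each has probability $2^{1-s}\,2^{1-n}$ up to the stated relative error. Finally,
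$$\sum_{s\text{ even}}\binom ns2^{2-n-s}=2\Big(\frac34\Big)^n+\frac2{4^n},\qquad\sum_{s\text{ odd}}\binom ns2^{2-n-s}=2\Big(\frac34\Big)^n-\frac2{4^n}.$$
The terms with $\min(s,n-s)\le n^{2/3}$ contribute $O(0.51^n)$ to these sums. ∎

### The asymptotic formulas

Put $X'=X_2+X_{\rm ev}$ and $X=X'+X_1+X_{\rm od}$.

Any parity set forces $\mathcal R_G\ne M_n(\mathbb Z)$. By Proposition 11(b), the events $\{\mathcal R_G\ne M_n(\mathbb Z)\}$ and $\{X\ge1\}$ differ by a negligible event.

The same is true of $\{\Lambda_G\ne\mathbb Z^n\}$ and $\{X'\ge1\}$. If $S$ is a parity set of even size, then $\mathbf 1_S$ is orthogonal to $\Lambda_G$ modulo $2$, so $\Lambda_G\ne\mathbb Z^n$.

Conversely, assume Proposition 11(a), and use Lemma 12 to discard the event that $V$ is a parity set. If $\Lambda_G\ne\mathbb Z^n$, its image $M_p\subseteq\mathbb F_p^n$ is proper for some prime $p$. Consider any such $p$. The space $M_p$ is invariant and contains $\mathbf 1$, so Proposition 11(a) forces $\dim M_p>n/2$. That proposition therefore applies to $M_p^\perp\subseteq\mathbf 1^\perp$, and gives:
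$$\text{either }G\text{ has twins, or }p=2\text{ and }M_2^\perp=\langle\mathbf 1_S\rangle\text{ for a large even parity set }S.\tag{8}$$
In both cases $X'\ge1$.

Next we use $\mathbb EX-\mathbb E\binom X2\le\Pr[X\ge1]\le\mathbb EX$, and the same inequalities for $X'$. There are three kinds of pairs of distinct sets counted by $X$.

- **One of the sets is large.** The two indicators span a plane counted by $N_*$, and each plane arises from at most three pairs. The expected number of these pairs is negligible by Proposition 10.
- **The union has size $3$ or $4$.** By Lemma 4(b), applied over $\mathbb F_2$ to each outside vertex, the expected number is $O(n^4\beta_3^{\,n-4})$. This is negligible.
- **The union has size $2$.** Then both vertices are isolated. The expected number is $3\binom n2(1-\rho)^{2n-3}\le2ne^{-\kappa(n-2)}\,\mathbb EX_1$, which is negligible when $\rho=1/2$. Such pairs do not occur for $X'$.

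For $\rho=1/2$, Lemma 12 now gives the two formulas of Theorem 1.

In general, (2) bounds every negligible quantity by $e^{-\kappa n/7}\max(3/4,\beta_2)^n$ for large $n$. Hence, along every sequence with $\kappa=n^{-o(1)}$, the formulas of Theorem 2 hold with relative error at most $\exp(-n^{2/3-o(1)})$. This is eventually less than $e^{-\sqrt n}$.

If Theorem 2 were false, there would be counterexamples $(n_j,\rho_j)$ with $n_j$ increasing and $\min(\rho_j,1-\rho_j)\ge n_j^{-1/j}$. These form a sequence with $\kappa=n^{-o(1)}$, a contradiction. This proves Theorem 2. ∎

### The index is at most two

Let $\rho=1/2$ and $\mathcal C=\mathbb Z^n/\Lambda_G$. The existence of twins is now a negligible event. Since $\dim\mathcal C/p\mathcal C=\dim M_p^\perp$, statement (8) shows that $\mathcal C$ is a finite cyclic $2$-group outside a negligible event.

Suppose $|\mathcal C|\ge4$. Write the surjection $\mathbb Z^n\to\mathcal C/4\mathcal C\cong\mathbb Z/4$ as $z\mapsto x\cdot z$. The symmetric matrices $A,D$ act on $\mathcal C/4\mathcal C$ by scalars $\lambda,\mu$, so
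$$Ax=\lambda x,\qquad Dx=\mu x\pmod4.\tag{9}$$
The set $S(x)$ of odd coordinates of $x$ is the parity set in (8). By Lemma 12, we may assume $n^{2/3}<|S(x)|<n-n^{2/3}$.

Fix such $x,\lambda,\mu$. Let $R$ consist of $L$ vertices in $S(x)$ and $L$ vertices outside it. Two vectors $(x_u,1)$ with first coordinates of opposite parity generate $(\mathbb Z/4)^2$. By Lemma 4(d), each of the independent sums $\sum_{u\in R}A_{vu}(x_u,1)$, for $v\notin R$, takes any given value with probability at most $(1+1/n)/16$.

Condition on all other potential edges. Then (9) allows at most one value of this sum if $x_v$ is odd, and at most four if $x_v$ is even. So (9) has probability at most $e^{O(\sqrt n)}4^{-n-|S(x)|}$. Since
$$\sum_{x\in(\mathbb Z/4)^n}4^{-n-|S(x)|}=(5/8)^n,$$
the event $|\mathcal C|\ge4$ is negligible. This completes the proof of Theorem 1. ∎

## 6. Caterpillars of diameter five

In this section $\rho=1/2$. We prove the spanning property that [1] proposes as a route to diameter five. A *degree class* is the set of all vertices of a given degree.

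**Proposition 13.** With probability $1-e^{-\Omega(\sqrt n)}$, for every degree class $C$, the space $\mathbb R^C$ is spanned by $\mathbf 1_C$ and the vectors $A[C,C']\mathbf 1_{C'}$, where $C'$ runs over the degree classes.

*Proof.* For $r\ge n/4$, every atom of $\mathrm{Bin}(r,1/2)$ is at most $2/\sqrt n$. As in Lemma 5, a degree class of size at least $k_0=\lceil10\sqrt n\rceil$ exists with probability at most $n\binom n{k_0}(2/\sqrt n)^{k_0}=e^{-\Omega(\sqrt n)}$. Singleton classes are trivial. So consider sets $C$ of size $k$ with $2\le k\le10\sqrt n$.

For $u\notin C$, let $s_u$ be the number of neighbours of $u$ in $C$. Call $u$ *balanced* if $s_u(k-s_u)/\binom k2\ge1/4$. This ratio is at most $1$ and has mean $1/2$, so $u$ is balanced with probability at least $1/3$.

**Step 1.** *With probability $1-e^{-\Omega(n)}$, for every such $C$, the balanced vertices have more than $300\sqrt n$ distinct degrees.*

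Fix $C$ and a set $\Sigma\subseteq\{0,\dots,n-1\}$ of size at most $300\sqrt n$. Split $V\setminus C$ into sets $V_1,V_2$ of size at least $n/3$, and condition on $G[V_1]$. By the local central limit theorem, $\mathrm{Bin}(|V_2|,1/2)$ has at least $301\sqrt n$ atoms of mass at least $c_0/\sqrt n$, for an absolute $c_0>0$.

Hence the vertices of $V_1$ are independently "balanced with degree outside $\Sigma$", each with probability at least $c_0/3$. A union bound over the $e^{O(\sqrt n\log n)}$ pairs $(C,\Sigma)$ proves Step 1.

**Step 2.** Fix $C$, and expose $G[C]$ and $G-C$. Let $d$ be a median of the degrees in $G-C$, and put $m=\lceil100\sqrt n\rceil$. The event of Step 1 implies one of the following two cases. We bound them separately, without conditioning on that event.

- The balanced vertices have at least $m$ distinct degrees above $d+k$. For this case put $R=\{u\notin C:\deg_{G-C}(u)\le d\}$.
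- They have at least $m$ distinct degrees below $d$. For this case put $R=\{u\notin C:\deg_{G-C}(u)\ge d\}$.

In each case $|R|\ge n/4$, and no vertex of $R$ can have its degree in the stated range.

Expose $s_u$ for all $u\notin C\cup R$. This determines whether the case occurs. If it does, choose balanced vertices $u_1,\dots,u_m$ with distinct degrees in the range. The sets $C_j=\{u\notin C:\deg u=\deg u_j\}$ are disjoint from $R$ and are also determined. If $C$ turns out to be a degree class, then so is each $C_j$.

The columns $A[C,u]$, for $u\notin C\cup R$, are now independent, and each is uniform among the $0/1$ vectors with sum $s_u$. Expose all of them except those of the $u_j$. Then expose those of $u_1,\dots,u_m$ in order, which reveals $z_j=A[C,C_j]\mathbf 1_{C_j}$ at step $j$.

Suppose $\mathbf 1_C,z_1,\dots,z_{j-1}$ do not span $\mathbb R^C$, and choose $y\ne0$ orthogonal to them. It is not constant, so $y_a\ne y_b$ for some $a,b$. Since $u_j$ is balanced, its column differs at $a$ and $b$ with probability at least $1/4$. Swapping those two entries then changes $y\cdot z_j$. So $z_j$ enlarges the span with conditional probability at least $1/8$. The final span is therefore proper with probability at most
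$$\Pr[\mathrm{Bin}(m,1/8)\le k]\le2^k(15/16)^m.$$

The block $A[C,R]$ is still unexposed. Given everything else, all vertices of $C$ have the same degree with probability at most $n(2/\sqrt n)^k$. Summing over both cases and all $C$ gives at most
$$2n\,(15/16)^m\sum_k\binom nk\Big(\frac4{\sqrt n}\Big)^k\le2n\,e^{-m/16+4\sqrt n}=e^{-\Omega(\sqrt n)}.\qquad∎$$

*Proof of Theorem 3.* We follow the Gram-matrix argument of [1]. Let $q$ be the number of distinct degrees. By Hoeffding's inequality, $q\le2\sqrt{n\log n}+1$ with probability at least $1-2/n$. Assume this bound, the conclusion of Proposition 13, and $\Lambda_G=\mathbb Z^n$.

The projections onto the degree classes are polynomials in $D$ of degree less than $q$. So the vectors $D^i\mathbf 1$ and $D^iAD^j\mathbf 1$, with $0\le i,j<q$, span $\mathbb R^n$. Let $B$ be a basis matrix chosen from them, with first column $\mathbf 1$.

Every entry of $B^{\mathsf T}B$, $B^{\mathsf T}AB$ and $B^{\mathsf T}DB$ has the form
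$$\mathbf 1^{\mathsf T}D^{a_0}AD^{a_1}\cdots AD^{a_\ell}\mathbf 1,\qquad \ell\le3,\quad \ell+\sum a_i\le4q-1.$$
This is the number of homomorphisms from a path with $\ell$ edges carrying $a_i$ extra leaves at its $i$th vertex [2]. That caterpillar has diameter at most five and at most $4q$ vertices.

Let $G'$ have the same counts as $G$. The count for $K_1$ shows that $G'$ has $n$ vertices. Evaluating the same words in $G'$ gives a matrix $B'$ with the same three Gram matrices. Then $Q=B'B^{-1}$ is orthogonal, and
$$Q\mathbf 1=\mathbf 1,\qquad QA_G=A_{G'}Q,\qquad QD_G=D_{G'}Q.$$
Hence $Q\mathbb Z^n=Q\Lambda_G=\Lambda_{G'}\subseteq\mathbb Z^n$. An integral orthogonal matrix fixing $\mathbf 1$ is a permutation matrix, so $G'\cong G$.

Finally, a caterpillar of diameter at most five is specified by at most four leaf counts. This gives the bound $O(n^2\log^2n)$ on the size of the family. ∎
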